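\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.18in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\Ql}{Q_{\rm loc}}
\newcommand{\Qf}{Q_{\rm far}}
\newcommand{\Qe}{Q_{\rm ex}}
\newcommand{\Qd}{Q_{\rm dir}}

\numberwithin{equation}{section}

\title[The Boltzmann equation with H\"older data and vacuum]{Local well-posedness of the Boltzmann equation for hard and soft potentials with H\"older continuous, polynomially decaying initial data}
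\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation without angular cutoff. For every $\gamma>-3$ and $s\in(0,1)$, we construct a unique short-time classical solution from any nonnegative initial datum that is $C^\alpha$ in $(x,v)$ for some $\alpha>2s$ and decays in velocity at an explicit polynomial rate. The datum may be large and may have vacuum regions. The well-posedness theorem of Henderson, Snelson and Tarfulea required $\gamma<0$ and five derivatives, while the recent theorem of Li, Li and Xu for hard potentials requires a positive lower bound on the mass density. The proof rests on the maximum principle, a Bernstein-type estimate for the collision operator that survives at vacuum, and nonlinear interpolation. As applications, we extend to hard potentials the continuation criterion in terms of the mass and energy densities, and the existence of smooth periodic solutions from bounded data.
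\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation governs the density $f(t,x,v)\geq 0$ of a dilute gas at time $t$, position $x\in\R^3$ and velocity $v\in\R^3$. It reads
\begin{equation}\label{e:boltzmann}
\cT f := (\partial_t+v\cdot\nabla_x)f = Q(f,f), \qquad f(0,\cdot,\cdot)=\fin,
\end{equation}
where
\begin{equation}\label{e:Q}
Q(f,f)=\int_{\R^3}\int_{\mathbb S^2}\big(f(v_*')f(v')-f(v_*)f(v)\big)\,|v-v_*|^\gamma\, b(\cos\theta)\dd\sigma\dd v_*
\end{equation}
and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We assume throughout that $b$ is measurable and that
\begin{equation}\label{e:B}
b(\cos\theta)\approx\theta^{-2-2s},\qquad \gamma>-3,\qquad s\in(0,1).
\end{equation}
Since $b$ is not integrable, \eqref{e:Q} means the limit as $\theta_0\to0$ of the integral over $\theta_0<\theta<\pi-\theta_0$. One speaks of soft potentials if $\gamma<0$ and of hard potentials if $\gamma>0$.

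This article is about short-time well-posedness for large data with polynomial decay in $v$. Henderson, Snelson and Tarfulea \cite{HST} proved it on $\T^3$ for data in a weighted $H^5\cap L^\infty$ space, when $\max\{-3,-3/2-2s\}<\gamma<0$. They asked for the remaining values of $\gamma$, and for lower regularity. Henderson and Wang \cite{HW} settled the remaining soft potentials, and also treated weighted $C^1$ data when $\gamma\le0$ and $s<1/2$. For $\gamma\geq0$, Li, Li and Xu \cite{LLX} recently proved well-posedness under the hypothesis that $\int\fin(x,v)\dd v\geq m_0>0$ for every $x$. No such hypothesis appears in \cite{HST}. It is essential to the method of \cite{LLX}, which recovers lost moments through coercivity and hypoellipticity.

We treat the whole range \eqref{e:B} with no lower bound on the data, and with any number of derivatives larger than $2s$, the order of the collision operator.

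We write $\vv=\sqrt{1+|v|^2}$ and $y=(x,v)\in\R^6$. The tensor of all $k$th derivatives in $y$ is $D^k$, and $\delta_h^2g(y)=g(y+h)+g(y-h)-2g(y)$. Set
\[
\|g\|_q=\|\vv^qg\|_{L^\infty(\R^6)},\qquad [g]_{\alpha,q}=\sup_{0<|h|\le1}|h|^{-\alpha}\|\delta_h^2g\|_q,
\]
and let $X^{\alpha,n,m}$ be the space of continuous functions for which
\[
\|g\|_{X^{\alpha,n,m}}=[g]_{\alpha,n}+\|g\|_m
\]
is finite. If $m\geq n$ and $\alpha\in(0,2)\setminus\{1\}$, this says that $\vv^mg$ is bounded and $\vv^ng$ belongs to the usual H\"older space $C^\alpha(\R^6)$, which is $C^{1,\alpha-1}$ when $\alpha>1$.

A \emph{classical solution} on $[0,T]$ is a continuous function $f\geq0$ with the following properties. First, $\sup_t\|f(t)\|_q<\infty$ for some $q>5+\gamma_+$. Second, at each point with $t>0$, the function $f$ is differentiable along the characteristic of $\cT$, one has $\delta^2_{(0,z)}f=O(|z|^a)$ as $z\to0$ for some $a>2s$, and \eqref{e:boltzmann} holds. No uniformity is asked for in the second condition. Let $\cS$ be the space of smooth $g$ with $\|D^kg\|_q<\infty$ for all $k$ and $q$. A classical solution is called \emph{smooth} if $\{f(t)\}_{t\in[0,T]}$ is bounded in $\cS$.

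The main result is the following.

\begin{theorem}\label{t:main}
Let $\gamma>-3$, $s\in(0,1)$ and $\alpha\in(2s,2)\setminus\{1\}$. Suppose that
\begin{equation}\label{e:parameters}
n>5+\gamma_+\quad\text{and}\quad m>n+2d,\qquad\text{where}\quad d=\frac{\alpha(\gamma+2s)_+}{\alpha-2s},
\end{equation}
and write $X=X^{\alpha,n,m}$. There are $c,C>0$, depending only on $\alpha,n,m$ and the collision kernel, such that the following holds for every $0\le\fin\in X$, with $T=c/(1+\|\fin\|_X)$.
\begin{enumerate}[(i)]
\item Problem \eqref{e:boltzmann} has exactly one classical solution $f$ on $[0,T]$. It satisfies $\|f(t)\|_X\le C\|\fin\|_X$, and $Q(f,f)$ is bounded and continuous on $[0,T]\times\R^6$.
\item If $g$ is the solution with datum $0\le g_{\rm in}\in X$, then $\|f(t)-g(t)\|_n\le C\|\fin-g_{\rm in}\|_n$ on the shorter of the two time intervals.
\item If $q\geq m$ and $\|\fin\|_q<\infty$, then $\|f(t)\|_q$ is bounded on $[0,T]$. If $k\geq2$ and $\|D^k\fin\|_n+\|\fin\|_{n+kd}<\infty$, then $\|D^kf(t)\|_n$ is bounded on $[0,T]$. If $\fin\in\cS$, then $f$ is a smooth solution.
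\end{enumerate}
\end{theorem}

No decay in $x$ is assumed. Periodic data give periodic solutions by uniqueness, so the case $x\in\T^3$ is included.

The weight in the H\"older seminorm can be traded for more pointwise decay. If $\fin\in C^a(\R^6)$ with $\alpha<a<2$ and $\|\fin\|_m<\infty$, then
\[
|\delta_h^2\fin|\lesssim\min\{|h|^a,\vv^{-m}\}\le|h|^\alpha\vv^{-m(1-\alpha/a)}.
\]
Thus Theorem \ref{t:main} applies to \emph{every nonnegative $\fin\in C^a(\R^6)$, $a>2s$, with sufficiently fast polynomial decay}. By Sobolev embedding, this covers $H^k(\T^3\times\R^3)$ data with such decay for every $k>3+2s$, and in particular the $H^5$ data of \cite{HST,HW}. The regularity we propagate is measured in H\"older norms, and we do not address the propagation of $H^k$ norms.

The condition $\alpha>2s$ is necessary for (i) as stated. If $\chi\geq0$ is a smooth cutoff equal to one near the origin, then $\fin=|v|^{2s}\chi(v)$ belongs to $X^{2s,n,m}$ for all $n$ and $m$, and \eqref{e:carleman} below gives $Q(\fin,\fin)=+\infty$ at $v=0$. We make no claim of ill-posedness for weaker notions of solution.

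The continuation criterion of \cite{HSTlower}, which refines that of Imbert and Silvestre \cite{IS}, was stated only for $\gamma\le0$ (for $\gamma<0$ if $s\geq1/2$) because a suitable existence theorem was missing. The existence theorem for bounded data in \cite{HSTrough} is for $\gamma<0$. Theorem \ref{t:main} and its proof give counterparts of both on the torus, in a range that contains all hard inverse power laws.

\begin{corollary}\label{c:continuation}
Let $0\le\gamma<1$ and $\gamma+2s\le2$, and let $\fin\geq0$ be periodic in $x$.
\begin{enumerate}[(a)]
\item If $\fin\in\cS$, then the smooth solution exists on a maximal interval $[0,T_*)$, and either $T_*=\infty$ or
\[
\sup_{t<T_*,\,x\in\T^3}\int_{\R^3}(1+|v|^2)f(t,x,v)\dd v=\infty .
\]
\item Let $\gamma>0$ and $n>5+\gamma$. Suppose that $\fin$ is measurable, that $\|\fin\|_n<\infty$, and that $\fin$ is bounded below by a positive constant on some ball in $(x,v)$. Then there is a nonnegative $C^\infty$ solution for $0<t\le c/\|\fin\|_n$, such that $\|f(t)\|_n\le C\|\fin\|_n$ and $f(t)\to\fin$ in distributions as $t\to0$.
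\end{enumerate}
\end{corollary}

We do not know whether the solution in (b) is unique.

\subsection{Related work}

We discuss only the inhomogeneous non-cutoff equation. Global solutions are known in the renormalized sense \cite{AV}, near a Maxwellian (see for instance \cite{GS,SS}), and near vacuum \cite{Cvac}. The results on large data that bear on Theorem \ref{t:main} fall into four groups.

\begin{itemize}
\item {\bf Gaussian decay.} Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} constructed solutions in Sobolev spaces for $s<1/2$ and $\gamma+2s<1$. A time-dependent Gaussian weight pays for the lost moments, a device that is limited to $\gamma+2s\le2$. See \cite{HJL} for less regular data with soft potentials.

\item {\bf Polynomial decay, soft potentials.} The first result is due to Morimoto and Yang \cite{MY}. It was extended in \cite{HST,HW}, as described above. For $\gamma<0$, the paper \cite{HSTrough} constructs classical solutions from bounded data, with less decay than we need. It proves uniqueness for H\"older data of any exponent, provided there are no vacuum regions. The uniqueness theorem of Deng and Sakamoto \cite{DS} also assumes a lower bound. These results ask for less regularity than Theorem \ref{t:main}, but do not give uniqueness in the presence of vacuum.

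\item {\bf Polynomial decay, hard potentials.} The closest work is \cite{LLX}. There the data lie in a weighted $H^3_xL^2_v\cap L^1$ space and have mass density bounded below. Uniqueness holds among solutions that keep such a lower bound. No regularity in $v$ is needed, so neither that theorem nor ours contains the other. For the Landau equation with hard potentials and (sub-)exponentially decaying data, see \cite{Chard,ST}.

\item {\bf Pointwise a priori bounds.} Barrier arguments for \eqref{e:boltzmann} were developed by Silvestre \cite{S} and by Imbert, Mouhot and Silvestre \cite{IMS} under hydrodynamic assumptions. Recently Golding, Henderson and Silvestre \cite{GHS} obtained weighted pointwise bounds by showing that collisions with slow particles contribute with a good sign at a contact point. That sign property is one of the ingredients of our proof.
\end{itemize}

To our knowledge, Theorem \ref{t:main} is the first well-posedness result for the non-cutoff equation with $\gamma>0$ that allows both polynomial tails and vacuum. For $\gamma\le0$, it lowers the H\"older regularity under which well-posedness with vacuum is known.

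\subsection{Proof ideas}

Both a derivative of a solution and a difference of two solutions satisfy an equation whose main part has the form $\cT U=Q(f,U)+Q(U,f)$. We evaluate this equation where $\vv^n|U|$ is largest. There are three difficulties.

The first is the growth of the kernel. When $\gamma>0$, each of the two terms has a part of size $\vv^\gamma|U|\int f\dd v$, which comes from collisions with slow particles. The two parts have opposite signs and are both linear in $f$. If $n>5+\gamma$, the damping wins for each slow particle separately, so it does not matter how small the mass density is. This is a pointwise form of Povzner's inequality. For $U=f$ it is the sign property of \cite{GHS}, and we claim no novelty for it. We prove it in a form that also covers vector-valued $U$ and our approximate equations. All other growing factors fall on lower derivatives of $f$. They are absorbed by giving lower derivatives more moments, as in \cite{HST,Chard}.

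The second difficulty is the term $Q(Df,D^{k-1}f)$ in the equation for $U=D^kf$. It has order $k-1+2s$, which exceeds $k$ when $s>1/2$, and at vacuum there is no ellipticity to control it. However, since $f\geq0$, the gradient $Df$ is small wherever $f$ is small, by an inequality of Glaeser type \cite{G}. We show that this is enough to absorb the singular part of the term in the degenerate dissipation produced by $Q(f,U)$ at the maximum point. The argument is modeled on Oleinik's use of Bernstein's method for degenerate second order equations \cite{OR}. See \cite{CDV} for Bernstein's method for uniformly elliptic nonlocal equations.

The third difficulty is to reach fractional regularity. Our bound for $D^2f$ grows at a rate that depends only on $\|f\|_X$, and so does our bound for the difference of two solutions. We mollify the datum at every scale and compare the resulting solutions, which closes an estimate in $X$. This is nonlinear interpolation in the spirit of Tartar \cite{Ta} and Bona and Smith \cite{BS}.

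\subsection{Outline of the paper}

Section \ref{s:prelim} contains a representation of $Q$, its regularization, and some interpolation inequalities. In Section \ref{s:main} we state the estimates on $Q$ (Proposition \ref{p:Q}) and deduce Theorem \ref{t:main} and Corollary \ref{c:continuation}. Section \ref{s:Q} proves those estimates. The maximum principle we use is in the appendix.

The parameters $\alpha,n,m,d$ are as in Theorem \ref{t:main}. We put
\[
\kappa=(\gamma+2s)_+,\qquad W_q(v)=\vv^{-q},
\]
and note that $\gamma_+\le\kappa\le d$ and $n>3+\kappa$. Constants may depend on these parameters, on the collision kernel, and on the exponents $a,k,q$ when these are present. They do not depend on the regularization parameter $\eps$ unless written $C_\eps$.

\section{Preliminaries and known results}\label{s:prelim}

\subsection{The Carleman representation of $Q$}

We use a version of Carleman's representation and of the cancellation lemma (compare \cite{ADVW,S}) in which the variables are $w=v_*'-v$ and $\tau=\tan(\theta/2)$. For $w\neq0$, let $\dd e$ be the uniform probability measure on the unit circle orthogonal to $w$. Given nonnegative functions $\phi$ on $(0,\infty)$ and $\beta$ on $(0,1]$, we write
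\[
\dd\mu=\phi(|w|)\beta(\tau)\dd e\dd\tau\dd w,\qquad z=\tau|w|e,
\]
and define, for functions of $v$,
\begin{equation}\label{e:carleman}
Q(g,f)(v)=\frac12\int g(v+w)\,\delta_z^2f(v)\dd\mu+c_\beta f(v)\int_{\R^3}g(v+w)\phi(|w|)\dd w,
\end{equation}
where $c_\beta=\int_0^1(1-\jb\tau^{-3-\gamma})\beta(\tau)\dd\tau$. The measure $\mu$ is invariant under $e\mapsto-e$.

\begin{lemma}\label{l:carleman}
Let $\phi_0(r)=r^\gamma$. There is $\beta_0(\tau)\approx\tau^{-1-2s}$ such that \eqref{e:Q} agrees with \eqref{e:carleman} for $g=f$ and $(\phi,\beta)=(\phi_0,\beta_0)$, whenever $\|f\|_q<\infty$ for some $q>3+\kappa$ and $\delta_z^2f(v)=O(|z|^a)$ for some $a>2s$.
\end{lemma}

\begin{proof}
The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. We may therefore restrict to $\theta\le\pi/2$ and replace $b$ by $\tilde b(\theta)=b(\cos\theta)+b(-\cos\theta)$. Write $v_*-v=R\omega$ and $\sigma=-\omega\cos\theta+e'\sin\theta$, with $(\omega,e')$ orthonormal. Then
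\[
v_*'-v=R\cos\tfrac\theta2\ \tilde\omega,\qquad v'-v=R\sin\tfrac\theta2\ e,
\]
where $\tilde\omega=\omega\cos\frac\theta2-e'\sin\frac\theta2$ and $e=\omega\sin\frac\theta2+e'\cos\frac\theta2$. For fixed $\theta$, the map $(\omega,e')\mapsto(\tilde\omega,e)$ commutes with rotations, so it preserves the invariant probability measure on orthonormal pairs. Put $w=v_*'-v$ and $\tau=\tan\frac\theta2$. Then $R=\jb\tau|w|$ and $v'=v+z$. Define
\[
\beta_0(\tau)\dd\tau=2\pi\jb\tau^{3+\gamma}\,\tilde b(\theta)\sin\theta\dd\theta .
\]
We change variables in the gain term, and simply rename $v_*=v+w$ in the loss term. The integral over $\theta>\theta_0$ becomes
\begin{equation}\label{e:gainloss}
\int f(v+w)\big(f(v+z)-\jb\tau^{-3-\gamma}f(v)\big)\dd\mu,
\end{equation}
taken over $\tau>\tan(\theta_0/2)$. Now symmetrize in $e$ and let $\theta_0\to0$. Dominated convergence applies by \eqref{e:kernel} below.
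\end{proof}

For $\eps\in(0,1]$, we regularize by setting
\[
\beta_\eps(\tau)=\beta_0(\tau)\min\{1,\tau/\eps\}^{2s+1/2},\qquad
\phi_\eps(r)=\begin{cases}\min\{r,1/\eps\}^\gamma,&\gamma>0,\\ r^\gamma,&\gamma\le0.\end{cases}
\]
From now on, $Q=Q^\eps$ is the bilinear operator \eqref{e:carleman} with $(\phi,\beta)=(\phi_\eps,\beta_\eps)$ and $\eps\in[0,1]$. We usually omit the index. The regularized operator need not conserve mass or energy, and we never use conservation for it. Since $\beta_\eps(\tau)\approx\tau^{-1/2}\max\{\tau,\eps\}^{-2s-1/2}$, we have, for all $\rho,\tau\in(0,1]$ and $r>0$,
\begin{equation}\label{e:structure}
\phi\le\phi_0,\qquad \beta\le\beta_0,\qquad \phi(r/\tau)\le\tau^{-\gamma}\phi(r),\qquad \beta(\tau)\lesssim\rho^{1/2}\beta(\rho\tau).
\end{equation}
In particular $0\le c_\beta\lesssim1$. Differentiating \eqref{e:carleman} under the integral gives $DQ(g,f)=Q(Dg,f)+Q(g,Df)$ for $f,g\in\cS$.

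The singular part of $Q$ will be localized at the scale
\[
r_v=\vv^{-\kappa/(\alpha-2s)}\le1,
\]
which is chosen so that $r_v^{\alpha-2s}\vv^\kappa=1$ and $r_v^{-2s}\vv^\kappa=\vv^d$.

\begin{lemma}\label{l:kernel}
For $f,g\geq0$, $r>0$ and $a>2s$,
\begin{gather}
\int g(v+w)\min\{1,|z|/r\}^a\dd\mu\lesssim r^{-2s}\int g(u)|u-v|^{\gamma+2s}\dd u,\label{e:kernel}\\
\int_{|z|\le r_v}W_n(v+w)|z|^\alpha\dd\mu\lesssim1,\qquad \int_{|z|>r_v}W_n(v+w)\dd\mu\lesssim\vv^d,\label{e:nearfar}\\
\int g(v+w)f(v+z)\dd\mu\le\int f(u)\phi(|u-v|)\int_0^1\!\!\int\frac{\beta(\tau)}{\tau^{3+\gamma}}\,g\Big(v+\frac{|u-v|}\tau e\Big)\dd e\dd\tau\dd u.\label{e:exchange}
\end{gather}
On the right side of \eqref{e:exchange}, $e$ runs over the unit circle orthogonal to $u-v$.
\end{lemma}

\begin{proof}
The identity $\int_0^\infty\tau^{-1-2s}\min\{1,\tau|w|/r\}^a\dd\tau=C(|w|/r)^{2s}$ gives \eqref{e:kernel}. Next,
\begin{equation}\label{e:convolution}
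\int W_n(u)|u-v|^p\dd u\lesssim\vv^{p_+}\qquad\text{for }-3<p\le\kappa .
\end{equation}
So \eqref{e:nearfar} follows from \eqref{e:kernel} with $r=r_v$ and $a=\alpha$.

For \eqref{e:exchange}, write $w=R\omega$ and $z=re$, with $r=\tau R$. The distribution of the orthonormal pair $(\omega,e)$ is symmetric in its two entries. For fixed $\tau$, by \eqref{e:structure},
\[
\phi(R)R^2\dd R=\tau^{-3}\phi(r/\tau)r^2\dd r\le\tau^{-3-\gamma}\phi(r)r^2\dd r .
\]
Taking $u=v+z$ as the outer variable, and renaming $\omega$ as $e$, gives the claim.
\end{proof}

\subsection{Interpolation}

For $k\geq2$, define
\[
\cN_k(g)=\|D^kg\|_n+\|g\|_{n+kd}.
\]
The following inequalities are weighted forms of classical ones. The last is of Glaeser type.

\begin{lemma}\label{l:interpolation}
Let $g$ be smooth on $\R^6$ and let $\ell\in(0,1]$.
\begin{enumerate}[(a)]
\item For $0\le j\le k$,
\[
\|D^jg\|_{n+(k-j)d}\lesssim\ell^{-j}\|g\|_{n+kd}+\ell^{k-j}\|D^kg\|_n .
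\]
The same holds with any nonnegative number in place of $d$. In particular,
\begin{equation}\label{e:hierarchy}
\|D^jg\|_{n+(k-j)d}\lesssim\cN_k(g),\qquad \|Dg\|_{n+d}^2\lesssim\|g\|_{n+2d}\,\cN_2(g).
\end{equation}
\item If $a\in(0,1)$ and $M=\|g\|_n+[g]_{a,n}$, then
\[
|g(y+h)-g(y)|\lesssim M|h|^aW_n(v)\ \text{ for }|h|\le1,\qquad \|Dg\|_n\,[Dg]_{a,n}\lesssim M\cN_2(g).
\]
\item If $a\in(1,2]$ and $g\geq0$, then $|Dg|\le\ell^{-1}g+C\ell^{a-1}[g]_{a,n}W_n$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the standard inequality
\[
|D^jg(y)|\lesssim r^{-j}\sup_{B_r(y)}|g|+r^{k-j}\sup_{B_r(y)}|D^kg|
\]
with $r=\ell\vv^{-d}$. The two bounds in \eqref{e:hierarchy} correspond to $\ell=1$ and $\ell^2=\|g\|_{n+2d}/\cN_2(g)$.

For (b) and (c), fix a unit vector $\omega\in\R^6$ and let $\Delta(\ell)=(g(y+\ell\omega)-g(y))/\ell$. For $0<\ell\le2$,
\begin{equation}\label{e:telescope}
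|\Delta(\ell)-\Delta(\ell/2)|=\ell^{-1}|\delta^2_{\ell\omega/2}\,g(y+\ell\omega/2)|\lesssim\ell^{a-1}[g]_{a,n}W_n(v).
\end{equation}
If $a>1$, we sum this over the scales $\ell,\ell/2,\dots$ and find $|\Delta(\ell)-\omega\cdot Dg(y)|\lesssim\ell^{a-1}[g]_{a,n}W_n(v)$. Take $\omega$ opposite to $Dg(y)$. Since $\Delta(\ell)\geq-g(y)/\ell$, we obtain (c).

If $a<1$, we sum \eqref{e:telescope} over the scales $2\ell,4\ell,\dots$ up to the one in $(1,2]$. This gives $|\Delta(\ell)|\lesssim\ell^{a-1}MW_n(v)$, the first claim in (b). By Taylor's formula, it also gives $\|Dg\|_n\lesssim\ell^{a-1}M+\ell\cN_2(g)$. Since $M\le C\cN_2(g)$, we may choose $\ell^{2-a}=M/(C\cN_2(g))$, and then $\|Dg\|_n\lesssim\ell^{a-1}M\approx\ell\cN_2(g)$. Therefore
\[
\|\delta_h^2Dg\|_n\lesssim\min\{|h|,\ell\}\,\cN_2(g)\le|h|^a\ell^{1-a}\cN_2(g).
\]
Multiplying the last two bounds completes the proof of (b).
\end{proof}

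Fix an even function $0\le\psi\in C_c^\infty(B_1)$ on $\R^6$ with integral one. Let $\psi_\ell=\ell^{-6}\psi(\cdot/\ell)$, $g_\ell=\psi_\ell*g$ for $\ell\in(0,1]$, and $g_0=g$. We have $g_\ell-g=\frac12\int\psi_\ell(h)\delta_h^2g\dd h$ and $D^2g_\ell=\frac12\int D^2\psi_\ell(h)\delta_h^2g\dd h$. Since $m>n+2d$, it follows that
\begin{equation}\label{e:mollify}
\|g_\ell\|_X\lesssim\|g\|_X,\qquad \|g_\ell-g\|_n\lesssim\ell^\alpha\|g\|_X,\qquad \cN_2(g_\ell)\lesssim\ell^{\alpha-2}\|g\|_X .
\end{equation}

\subsection{Conditional regularity}

The next result is used only for Corollary \ref{c:continuation}. It is \cite[Corollary 1.3(a)]{HSTlower}, which builds on \cite[Theorem 1.2]{IS}. For the dependence on $T$, see the remarks after \cite[Theorem 1.2]{HSTlower}.

\begin{theorem}\label{t:conditional}
Let $0\le\gamma<1$ and $\gamma+2s\le2$. Let $f$ be a smooth solution of \eqref{e:boltzmann} on $[0,T]\times\T^3\times\R^3$ with $\int(1+|v|^2)f\dd v\le K_0$ and with $f(0)\geq\delta>0$ on $B_r(x_0)\times B_r(v_0)$. Then for every $t_0\in(0,T)$, $q>0$, and every derivative $\partial$ of order $k\geq0$ in $(t,x,v)$,
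\[
\sup_{t_0\le t\le T}\|\partial f(t)\|_q\le C .
\]
The constant depends only on $k,q,t_0,K_0,\delta,r,v_0$, the collision kernel, and an upper bound for $T$. When $\gamma=0$, it may also depend on $f(0)$.
\end{theorem}

\section{Proof of the main theorem}\label{s:main}

We solve the regularized equation
\begin{equation}\label{e:regularized}
\cT f=Q^\eps(f,f)
\end{equation}
for smooth data, bound the solution in $X$ independently of $\eps$, and let $\eps\to0$. Classical and smooth solutions of \eqref{e:regularized} are defined as they were for \eqref{e:boltzmann}.

\subsection{Main estimates on $Q$}

For $\eta\in(0,1/10]$, the velocities that are slow compared with $v$ form the set
\[
S_v=\{u\in\R^3:\jb u<\eta\vv\}.
\]
It is empty unless $\vv>10$, and
\begin{equation}\label{e:slow}
(1-\eta)\vv\le|u-v|\le(1+\eta)\vv\qquad\text{for }u\in S_v .
\end{equation}
In particular, $v+z\notin S_v$ if $|z|\le\max\{1,\vv/2\}$. We split $Q=\Ql+\Qf+\Qe$, where
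\begin{align*}
\Ql(g,f)(v)&=\frac12\int_{|z|\le r_v}g(v+w)\,\delta_z^2f(v)\dd\mu,\\
\Qf(g,f)(v)&=\int_{|z|>r_v}g(v+w)\big((f\one_{S_v^c})(v+z)-f(v)\big)\dd\mu+c_\beta f(v)\int g(v+w)\phi(|w|)\dd w,\\
\Qe(g,f)(v)&=\int g(v+w)\,(f\one_{S_v})(v+z)\dd\mu .
\end{align*}
A term like $\Qe$ is isolated in \cite{IMS} and in \cite{HST}. In it the two arguments exchange roles, so that the decay in $v$ comes from $g$. The remaining, direct part is
\[
\Qd(g,f)(v):=(\Ql+\Qf)(g,f)(v)=Q(g,f\one_{S_v^c})(v).
\]
All these operators act componentwise on a vector-valued argument. In the next proposition, functions depend on $v$ only.

\begin{proposition}\label{p:Q}
Let $q\geq n$. There is $\eta\in(0,1/10]$, depending only on $q$ and $\gamma$, such that the following hold for all $\eps\in[0,1]$.
\begin{enumerate}[(i)]
\item $\|\Ql(g,f)\|_q\lesssim\|g\|_n[f]_{\alpha,q}$ and $\|\Qf(g,f)\|_q\lesssim\|g\|_n\|f\|_{q+d}$.
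\item $\|\Qe(g,f)\|_q\lesssim\|g\|_{q+d}\|f\|_n$.
\item If $\eps>0$, then $\|Q(g,f)\|_q\le C_\eps(\|g\|_n\|f\|_q+\|g\|_q\|f\|_n)$.
\item Let $g\geq0$ with $\|g\|_n<\infty$. Let $U:\R^3\to\R^J$ be continuous, with $|U|\le NW_q$ everywhere and $|U(v)|=NW_q(v)>0$ at some point $v$. Assume that $\delta_z^2U(v)=O(|z|^a)$ for some $a>2s$. Put
\[
\xi=\frac{U(v)}{|U(v)|},\qquad G=\frac{NW_q-\xi\cdot U}{NW_q(v)}\geq0,\qquad \cD=\int_{|z|\le1}g(v+w)G(v+z)\dd\mu .
\]
Then $0\le\cD<\infty$ and
\[
\vv^q\,\xi\cdot\big(\Qd(g,U)+\Qe(U,g)\big)(v)\le\big(C\|g\|_n-\cD\big)N .
\]
\item In the setting of (iv), let $F\in C^1(\R^3)$ be such that its partial derivatives are three distinct components of $U$. Suppose that $\|g\|_n\le M$ and that, for some $a\in[\alpha,2]$, the function $\tilde g$ satisfies
\begin{equation}\label{e:glaeser}
|\tilde g|\le\ell^{-1}g+M\ell^{a-1}W_n\qquad\text{for all }\ell\in(0,1].
\end{equation}
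Then for every $\vartheta>0$,
\[
\vv^q|\Ql(\tilde g,F)(v)|\le(\vartheta\cD+C_\vartheta M)N .
\]
\end{enumerate}
\end{proposition}

The proof is in Section \ref{s:Q}. Part (v) is the main new estimate. Neither (iv) nor (v) loses a power of $\vv$, and neither needs a lower bound on $g$.

By (i), (ii) and the Leibniz rule, $Q$ is a continuous bilinear map on $\cS$. Hence a smooth solution is $C^\infty$ in $(t,x,v)$, and its time derivatives are bounded in $\cS$.

\subsection{Solving the regularized equation}

We begin with a priori estimates that are uniform in $\eps$.

\begin{proposition}\label{p:apriori}
Let $\eps\in[0,1]$.
\begin{enumerate}[(i)]
\item Let $f,g$ be classical solutions of \eqref{e:regularized} on $[0,T]$, with $\sup_t\|f(t)\|_{n'}<\infty$ for some $n'>n$. If $\|f(t)\|_n\le M$ and $\|g(t)\|_X\le M$ on $[0,T]$, then
\[
\|f(t)-g(t)\|_n\le\exp(CMt)\,\|f(0)-g(0)\|_n .
\]
\item Let $f$ be a smooth solution on $[0,T]$ and $q\geq n$. If $\|f(t)\|_n\le M$ on $[0,T]$, then
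\[
\|f(t)\|_q\le\exp(CMt)\,\|f(0)\|_q .
\]
Moreover, there is $c_0>0$ such that $\|f(t)\|_n\le2\|f(0)\|_n$ as long as $t\|f(0)\|_n\le c_0$.
\item Let $f$ be a smooth solution on $[0,T]$. Put $M_2=\sup_t\|f(t)\|_X$, and $M_k=\sup_t\cN_{k-1}(f(t))$ for $k\geq3$. Then, for every $k\geq2$,
\[
\sup_{t\le T}\cN_k(f(t))\le\exp\big(C(1+M_k)T\big)\,\cN_k(f(0)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply Lemma \ref{l:max} to a suitable function $U$. Thus we must bound $\vv^q\xi\cdot\cT U$ at a contact point, that is, a point $(t,x,v)$ at which $\jb{\cdot}^q|U(t,x,\cdot)|$ attains a positive maximum $N$. Note that $N\le\|U(t)\|_q$. In (i) and (iii) we take $q=n$.

\medskip
{\bf The difference bound (i).} For $U=f-g$, bilinearity gives
\[
\cT U=\big[\Qd(f,U)+\Qe(U,f)\big]+\big[\Qd(U,g)+\Qe(g,U)\big].
\]
The first bracket contributes at most $C\|f\|_nN$, by Proposition \ref{p:Q}(iv). The second contributes at most $C([g]_{\alpha,n}+\|g\|_{n+d})\|U\|_n$, by Proposition \ref{p:Q}(i) and (ii). Both are at most $CM\|U\|_n$.

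\medskip
{\bf The decay bound (ii).} Take $U=f$. Then $\cT U=\Qd(f,U)+\Qe(U,f)$, and Proposition \ref{p:Q}(iv) gives the first claim. The second follows from the case $q=n$ and the continuity of $t\mapsto\|f(t)\|_n$, provided $\exp(2Cc_0)<2$.

\medskip
{\bf The derivative bound (iii).} Take $U=D^kf$ and abbreviate $\cN_k=\cN_k(f(t))$. We claim that, at a contact point,
\begin{equation}\label{e:key}
\vv^n\xi\cdot\cT U\lesssim(1+M_k)\,\cN_k .
\end{equation}
Assume this for the moment, and let $Z=\sup_t\|f(t)\|_{n+kd}$. Then $\cN_k\le\|U(t)\|_n+Z$. Since $\|f\|_n\le M_k$, part (ii) gives $Z\le\exp(CM_kT)\|f(0)\|_{n+kd}$. So (iii) follows from Lemma \ref{l:max}.

It remains to prove \eqref{e:key}. Because $[\partial_{v_i},\cT]=\partial_{x_i}$, we have $|\cT U-D^kQ(f,f)|\lesssim|U|$. Each component of $D^kQ(f,f)$ is a sum of terms $Q(\partial^jf,\partial^{k-j}f)$, where $\partial^j$ stands for a partial derivative of order $j$. There are three cases.

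\smallskip
{\bf Case one: $j=0$ or $j=k$.} These terms add up to $Q(f,U)+Q(U,f)$. Proposition \ref{p:Q}(iv), with $g=f(t,x,\cdot)$, gives
\begin{equation}\label{e:dissipation}
\vv^n\xi\cdot\big(\Qd(f,U)+\Qe(U,f)\big)\le CM_k\cN_k-\cD N .
\end{equation}
By Proposition \ref{p:Q}(i) and (ii), what is left satisfies
\[
\|\Qd(U,f)+\Qe(f,U)\|_n\lesssim\big([f]_{\alpha,n}+\|f\|_{n+d}\big)\|U\|_n\lesssim M_k\cN_k .
\]
For $k\geq3$, the last step uses $[f]_{\alpha,n}\lesssim\|D^2f\|_n$ and \eqref{e:hierarchy}.

\smallskip
{\bf Case two: $2\le j\le k-1$.} Here $k\geq3$ and $[\partial^{k-j}f]_{\alpha,n}\lesssim\|D^{k-j+2}f\|_n$. By Proposition \ref{p:Q}(i), (ii) and \eqref{e:hierarchy},
\begin{align*}
\|Q(\partial^jf,\partial^{k-j}f)\|_n&\lesssim\|D^jf\|_n\big(\|D^{k-j+2}f\|_n+\|D^{k-j}f\|_{n+d}\big)+\|D^{k-j}f\|_n\|D^jf\|_{n+d}\\
&\lesssim\cN_{k-1}\,\cN_k .
\end{align*}

\smallskip
{\bf Case three: $j=1$.} The nonsingular parts obey
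\[
\|(\Qf+\Qe)(\partial f,\partial^{k-1}f)\|_n\lesssim\|Df\|_{n+d}\|D^{k-1}f\|_{n+d}\lesssim M_k\cN_k .
\]
Here we used the second bound in \eqref{e:hierarchy} if $k=2$, and the first one twice if $k\geq3$.

We turn to $\Ql(\partial f,\partial^{k-1}f)$. If $k=2$ and $\alpha<1$, then Proposition \ref{p:Q}(i) and Lemma \ref{l:interpolation}(b) bound its norm by $C\|Df\|_n[Df]_{\alpha,n}\lesssim M_2\cN_2$.

Otherwise, take $a=\alpha>1$ if $k=2$, and $a=2$ if $k\geq3$. In both situations $[f]_{a,n}\lesssim M_k$. By Lemma \ref{l:interpolation}(c), condition \eqref{e:glaeser} holds for $g=f$ and $\tilde g=\partial f$, with $M=CM_k$. The $v$-derivatives of $F=\partial^{k-1}f$ are components of $U$. Hence Proposition \ref{p:Q}(v) gives
\[
\vv^n|\Ql(\partial f,\partial^{k-1}f)|\le\vartheta\cD N+C_\vartheta M_k\cN_k .
\]
There are $k$ such terms in each of the $6^k$ components. With $\vartheta=(k6^k)^{-1}$, the multiples of $\cD N$ are absorbed by the negative term in \eqref{e:dissipation}. This proves \eqref{e:key}.
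\end{proof}

We now construct the approximate solutions and bound them in $X$.

\begin{proposition}\label{p:existence}
There are $c,C>0$ such that, for every $\eps\in(0,1]$ and $0\le g\in\cS$, equation \eqref{e:regularized} has a smooth solution with $f(0)=g$ on $[0,c/(1+\|g\|_X)]$. It satisfies $\|f(t)\|_X\le C\|g\|_X$.
\end{proposition}

\begin{proof}
{\bf Step (i): existence.} Consider the integral equation
\begin{equation}\label{e:duhamel}
f(t,x,v)=f(0,x-tv,v)+\int_0^tQ(f,f)(t',x-(t-t')v,v)\dd t' .
\end{equation}
Fix $k\geq0$ and $q\geq n$. We work in the Banach space of functions on $[0,t_0]\times\R^6$ whose $y$-derivatives of order at most $k$ are continuous and bounded in $\|\cdot\|_q$. By Proposition \ref{p:Q}(iii) and the Leibniz rule, $Q$ is a bounded bilinear map on this space. So the contraction principle solves \eqref{e:duhamel} for a time that depends on $\eps$ and on the corresponding norm of $g$. The solutions for different $(k,q)$ agree, by uniqueness for $(k,q)=(0,n)$.

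Suppose that $\|f(t)\|_n$ stays bounded on a bounded interval. Then Proposition \ref{p:Q}(iii) and Gr\"onwall's inequality bound every $\|f(t)\|_q$ there. The equation for $D^kf$ is linear in $D^kf$, so induction on $k$ bounds every $\|D^kf(t)\|_q$. Hence the solution persists, and is bounded in $\cS$, for as long as $\|f(t)\|_n$ is bounded. For fixed $\eps$ and a fixed bound on $\|f(t)\|_n$, these estimates are uniform over bounded sets of data in $\cS$.

\medskip
{\bf Step (ii): nonnegativity.} As in \eqref{e:gainloss}, write $Q(f,f)=Q_+(f,f)-\nu f$, where
\[
Q_+(f_1,f_2)=\int f_1(v+w)f_2(v+z)\dd\mu,\qquad \nu=\int f(v+w)\jb\tau^{-3-\gamma}\dd\mu .
\]
Since $\eps>0$, we have $|\nu|\le C_\eps\|f\|_n$, and $Q_+$ obeys the bound of Proposition \ref{p:Q}(iii). Also $Q_+(f,f)\geq-Q_+(f_+,f_-)-Q_+(f_-,f_+)$. Integrate $\cT f+\nu f=Q_+(f,f)$ along characteristics. On compact subintervals of the lifespan, this gives $\|f_-(t)\|_n\le C'\int_0^t\|f_-(t')\|_n\dd t'$ with a finite constant $C'$. Thus $f\geq0$.

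Proposition \ref{p:apriori}(ii) now shows that the solution exists for $t\|g\|_n\le c_0$, and that $\|f(t)\|_n\le2\|g\|_n$ there.

\medskip
{\bf Step (iii): the bound in $X$.} Let $K=\|g\|_X$, which we may assume is positive. For $\ell\in[0,1]$, let $f^\ell$ be the solution with the mollified datum $g_\ell\geq0$. Thus $f^0=f$. All these solutions exist on an interval $[0,c_1/(1+K)]$. The family $\{g_\ell\}$ is bounded in $\cS$, and therefore so are the families $\{f^\ell(t)\}$ and $\{\partial_tf^\ell(t)\}$. Consequently
\[
M(t)=\sup_{\ell\in[0,1]}\ \sup_{t'\le t}\|f^\ell(t')\|_X
\]
is finite and continuous in $t$.

Fix $\ell\in[0,1]$ and $0<|h|\le1$, and put $r=\max\{\ell,|h|\}$. Then
\[
\|\delta_h^2f^\ell(t)\|_n\lesssim\|f^\ell(t)-f^r(t)\|_n+|h|^2\|D^2f^r(t)\|_n .
\]
Either $r=\ell$, or $\ell<r=|h|$. In both cases \eqref{e:mollify} gives $\|g_\ell-g_r\|_n\lesssim|h|^\alpha K$. It also gives $\cN_2(g_r)\lesssim r^{\alpha-2}K\le|h|^{\alpha-2}K$. By parts (i) and (iii) of Proposition \ref{p:apriori},
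\[
\|\delta_h^2f^\ell(t)\|_n\lesssim|h|^\alpha K\exp\big(C(1+M(t))t\big).
\]
Part (ii) bounds $\|f^\ell(t)\|_m$. Altogether,
\[
M(t)\le C_1K\exp\big(C_2(1+M(t))t\big),
\]
with $C_1$ and $C_2$ independent of $\eps$ and $g$. In particular $M(0)\le C_1K$, and $M(t)$ cannot equal $2C_1K$ while $C_2(1+2C_1K)t<\log2$. By continuity, $M(t)<2C_1K$ for such $t$.
\end{proof}

\subsection{Solving the full equation: the proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\bf Existence.} Fix $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ near the origin. Let $\chi_\eps(v)=\chi(\eps v)$ and
\begin{equation}\label{e:data}
\fin^\eps=\chi_\eps\,(\psi_\eps*\fin)\in\cS .
\end{equation}
For any function $g$,
\[
\delta_h^2(\chi_\eps g)=\chi_\eps\delta_h^2g+g\,\delta_h^2\chi_\eps+\sum_\pm\big(\chi_\eps(\cdot\pm h)-\chi_\eps\big)\big(g(\cdot\pm h)-g\big).
\]
Together with \eqref{e:mollify}, and with Lemma \ref{l:interpolation}(b) for $a=\alpha-1$ when $\alpha>1$, this gives $\|\fin^\eps\|_X\lesssim\|\fin\|_X$. Moreover, $\fin^\eps\to\fin$ locally uniformly.

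Let $f^\eps$ now denote the solution of \eqref{e:regularized} with datum $\fin^\eps$. By Proposition \ref{p:existence}, it exists on $[0,T]$, where $T=c/(1+\|\fin\|_X)$, and $\|f^\eps(t)\|_X\le C\|\fin\|_X$. The family is equicontinuous in $(x,v)$, by Lemma \ref{l:interpolation}(b) with any $a<\min\{1,\alpha\}$. By Proposition \ref{p:Q}(i) and (ii), $\cT f^\eps$ is uniformly bounded. So the family is locally equicontinuous in $(t,x,v)$. Along a subsequence, it converges locally uniformly to a continuous $f\geq0$ with $\|f(t)\|_X\le C\|\fin\|_X$.

For $v$ in a bounded set, we have the uniform bound
\[
|f^\eps(t,x,v+w)\,\delta^2_{(0,z)}f^\eps(t,x,v)|\le C'\jb w^{-n}\min\{1,|z|\}^\alpha .
\]
The right side is integrable for the unregularized measure $\mu$, by \eqref{e:kernel}. Also $\phi_\eps\uparrow\phi_0$ and $\beta_\eps\uparrow\beta_0$. By dominated convergence in \eqref{e:carleman}, $Q^\eps(f^\eps,f^\eps)\to Q^0(f,f)$ pointwise and boundedly, and $Q^0(f,f)$ is continuous. We can thus pass to the limit in \eqref{e:duhamel}. In view of Lemma \ref{l:carleman}, $f$ is a classical solution of \eqref{e:boltzmann}.

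\medskip
{\bf Uniqueness and stability.} Let $\tilde f$ be any classical solution with the same datum, and let $q>5+\gamma_+$ be its decay exponent. Choose $\tilde n$ with $5+\gamma_+<\tilde n<\min\{n,q\}$. The triple $(\alpha,\tilde n,m)$ satisfies \eqref{e:parameters}, and $X\subset X^{\alpha,\tilde n,m}$. Proposition \ref{p:apriori}(i) for this triple, with $\eps=0$ and the pair $(\tilde f,f)$, gives $\tilde f=f$. The same estimate for the original triple gives statement (ii), because $Mt$ is bounded by a constant on the shorter time interval.

\medskip
{\bf Persistence.} We have $\|\fin^\eps\|_q\lesssim\|\fin\|_q$. By \eqref{e:hierarchy} and the Leibniz rule, we also have $\cN_j(\fin^\eps)\lesssim\cN_k(\fin)$ for $2\le j\le k$. Proposition \ref{p:apriori}(ii) bounds $\|f^\eps(t)\|_q$ on $[0,T]$. Proposition \ref{p:apriori}(iii) bounds $\cN_2(f^\eps(t)),\dots,\cN_k(f^\eps(t))$ in succession. These bounds do not depend on $\eps$, so they pass to the limit. If $\fin\in\cS$, they hold for all $q$ and $k$. Lemma \ref{l:interpolation}(a), with $d$ replaced by a large number, then bounds every $\|D^jf(t)\|_q$.
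\end{proof}

\begin{proof}[Proof of Corollary \ref{c:continuation}]
For (a), we may assume $\fin\not\equiv0$, so that $\fin$ has a positive lower bound on some ball. Theorem \ref{t:main} provides a unique maximal solution that is smooth on each compact subinterval of $[0,T_*)$, and it is periodic. Suppose that $T_*<\infty$ and that the mass and energy densities are bounded. By Theorem \ref{t:conditional}, $\|f(t)\|_X$ is bounded on $[T_*/2,T_*)$. Applying Theorem \ref{t:main} at a time close to $T_*$ extends the smooth solution beyond $T_*$, a contradiction.

For (b), let $f^j$ be the smooth solution of \eqref{e:boltzmann} with the datum \eqref{e:data} for $\eps=1/j$. By Proposition \ref{p:apriori}(ii), $\|f^j(t)\|_n\le C\|\fin\|_n$ for $t\le T:=c/\|\fin\|_n$, as long as $f^j$ exists. Since $n>5$, this bounds the mass and energy densities. So $f^j$ exists on $[0,T]$, by (a). For large $j$, the data have a common positive lower bound on a fixed ball. By Theorem \ref{t:conditional}, a subsequence converges for $t>0$, with all derivatives and weights, to a solution $f$.

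It remains to identify the initial value. The standard weak formulation of the collision operator \cite{V} gives
\[
\Big|\int Q(f^j,f^j)\varphi\dd v\Big|\lesssim\|D_v^2\varphi\|_{L^\infty}\iint f^j(v)f^j(v_*)|v-v_*|^{\gamma+2}\dd v\dd v_*\lesssim\|D_v^2\varphi\|_{L^\infty}\|\fin\|_n^2,
\]
where we used $n>5+\gamma$. Hence, for $\varphi\in C_c^\infty(\R^6)$, the functions $t\mapsto\iint f^j\varphi\dd v\dd x$ are uniformly Lipschitz on $[0,T]$. Since $f^j(0)\to\fin$ in $L^1_{\rm loc}$, it follows that $f(t)\to\fin$ in distributions.
\end{proof}

\section{Estimates on $Q$: the proof of Proposition \ref{p:Q}}\label{s:Q}

Parts (i)--(iii) hold for every $\eta\in(0,1/10]$, with constants depending on $\eta$. The value of $\eta$ is fixed in the proof of (iv).

We first record how the weight changes in a collision with a slow particle. Let $u\in S_v$, and let $e$ be a unit vector orthogonal to $u-v$, so that $v\cdot e=u\cdot e$. Put
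\[
\lambda=\frac{|u-v|}{\vv},\qquad \zeta=\lambda\,\frac{u\cdot e}{\vv}.
\]
By \eqref{e:slow}, $|\lambda-1|\le\eta$ and $|\zeta|\le2\eta$. For every real $\rho$,
\[
\big\langle v+\rho|u-v|e\big\rangle^2=\vv^2(1+2\zeta\rho+\lambda^2\rho^2).
\]
Taking $\rho=\pm\tau$ and $\rho=1/\tau$, we find
\begin{equation}\label{e:weights}
\frac12\sum_\pm W_q\big(v\pm\tau|u-v|e\big)=W_q(v)\,P,\qquad W_q\Big(v+\frac{|u-v|}{\tau}e\Big)=W_q(v)\,\tau^qE,
\end{equation}
where
\[
P(\tau,\zeta,\lambda)=\frac12\sum_\pm(1\pm2\zeta\tau+\lambda^2\tau^2)^{-q/2},\qquad E(\tau,\zeta,\lambda)=(\tau^2+2\zeta\tau+\lambda^2)^{-q/2}.
\]
On the box $|\tau|\le1$, $|\zeta|\le1/5$, $|\lambda-1|\le1/10$, each of these quadratics is at least $1/2$. So $P$ and $E$ are smooth there.

\subsection{Weighted upper bounds: the proof of Proposition \ref{p:Q}(i)--(iii)}

\begin{proof}
The bound on $\Ql$ is the first inequality in \eqref{e:nearfar}. Next, by the definition of $S_v$,
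\begin{equation}\label{e:truncated}
\sup|f\one_{S_v^c}|\le\eta^{-q}\|f\|_qW_q(v).
\end{equation}
The bound on $\Qf$ now follows from the second inequality in \eqref{e:nearfar}, from \eqref{e:convolution}, and from $\gamma_+\le d$. This proves (i).

Since $q-3-\gamma>2$, we have $\int_0^1\tau^{q-3-\gamma}\beta(\tau)\dd\tau\lesssim1$. So \eqref{e:exchange} and \eqref{e:weights} give
\begin{equation}\label{e:exbound}
|\Qe(g,f)(v)|\lesssim\|g\|_qW_q(v)\int_{S_v}|f(u)|\phi(|u-v|)\dd u .
\end{equation}
On $S_v$ we have $\phi(|u-v|)\lesssim\vv^{\gamma_+}\le\vv^d$, by \eqref{e:slow}. Using \eqref{e:exbound} with $q+d$ in place of $q$ proves (ii).

Let $\eps>0$. Then $\beta$ is integrable and $\phi$ is bounded on $[1,\infty)$. Hence $\int|g(v+w)|\dd\mu\le C_\eps\|g\|_n$, and \eqref{e:truncated} gives $\|\Qd(g,f)\|_q\le C_\eps\|g\|_n\|f\|_q$. Also, \eqref{e:exbound} gives $\|\Qe(g,f)\|_q\le C_\eps\|g\|_q\|f\|_n$. This proves (iii).
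\end{proof}

\subsection{The estimate at a contact point: the proof of Proposition \ref{p:Q}(iv)}

\begin{proof}
The main task is to show that, for $g\geq0$,
\begin{equation}\label{e:povzner}
\Qd(g,W_q)(v)+\Qe(W_q,g)(v)\le C\|g\|_nW_q(v).
\end{equation}
With $v$ fixed, write $g=g_1+g_2$, where $g_1=g\one_{S_v}$. Step One is the sign property discussed in the introduction, for which see also \cite{GHS}.

\medskip
{\bf Step One: slow particles.} Let $p=q-3-\gamma>2$. Since $\Qe(g_1,W_q)\geq0$, we have $\Qd(g_1,W_q)\le Q(g_1,W_q)$. By \eqref{e:carleman}, \eqref{e:exchange} and \eqref{e:weights},
\[
\Qd(g_1,W_q)(v)+\Qe(W_q,g)(v)\le W_q(v)\int_{S_v}g(u)\phi(|u-v|)\int_0^1\!\!\int\Lambda\,\beta(\tau)\dd e\dd\tau\dd u,
\]
where
\[
\Lambda=P-\jb\tau^{-3-\gamma}+\tau^pE .
\]
At $(\zeta,\lambda)=(0,1)$, both $P$ and $E$ equal $\jb\tau^{-q}$. Since $\jb\tau^p\geq1+\frac p2\tau^2$ and $\tau^p\le\tau^2$,
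\[
\Lambda(\tau,0,1)=\jb\tau^{-q}\big(1+\tau^p-\jb\tau^p\big)\le-2^{-q/2}\Big(\frac p2-1\Big)\tau^2 .
\]
The smooth function $P$ is even in $\tau$ and equals one at $\tau=0$, so $|\nabla_{\zeta,\lambda}P|\le C\tau^2$ on the box. Likewise $\tau^p|\nabla_{\zeta,\lambda}E|\le C\tau^2$. These constants depend only on $q$. Therefore
\[
\Lambda\le\Big(C\eta-2^{-q/2}\Big(\frac p2-1\Big)\Big)\tau^2 .
\]
We fix $\eta$ so small that the right side is nonpositive.

\medskip
{\bf Step Two: the other particles.} The function $\widetilde W=W_q\one_{S_v^c}$ is bounded by $\eta^{-q}W_q(v)$. It equals $W_q$ on $B_{\vv/2}(v)$, where $|D^2W_q|\lesssim\vv^{-q-2}$. Hence
\[
|\delta_z^2\widetilde W(v)|\lesssim W_q(v)\min\{1,|z|/\vv\}^2 .
\]
By \eqref{e:kernel} with $r=\vv$,
\[
|\Qd(g_2,W_q)(v)|\lesssim W_q(v)\int_{S_v^c}g(u)\big(\vv^{-2s}|u-v|^{\gamma+2s}+|u-v|^\gamma\big)\dd u .
\]
On $S_v^c$ we have $|u-v|\lesssim\jb u$. So the expression in parentheses is at most $C\jb u^\kappa+2|u-v|^\gamma\one_{|u-v|\le1}$. Since $n>3+\kappa$ and $\gamma>-3$, the integral is at most $C\|g\|_n$. This proves \eqref{e:povzner}.

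\medskip
{\bf Step Three: conclusion.} We have $G\geq0$ and $G(v)=0$. Thus
\[
\Qd(g,G)(v)=\int g(v+w)\,(G\one_{S_v^c})(v+z)\dd\mu\geq\cD .
\]
The left side is finite, by \eqref{e:kernel} and the assumption on $\delta_z^2U(v)$. Since $\xi\cdot U=NW_q-NW_q(v)G$,
\[
\xi\cdot\Qd(g,U)(v)\le N\Qd(g,W_q)(v)-NW_q(v)\cD .
\]
Finally, $\xi\cdot\Qe(U,g)\le N\Qe(W_q,g)$, because $g\geq0$ and $\xi\cdot U\le NW_q$. Adding the last two inequalities and using \eqref{e:povzner} gives (iv).
\end{proof}

\subsection{A Bernstein-type estimate: the proof of Proposition \ref{p:Q}(v)}

\begin{proof}
{\bf Step One: $G$ controls the increments of every component of $U$.} Since $|U|\le NW_q$, at any point $u$ we have
\[
|U(u)-NW_q(u)\xi|^2\le2NW_q(u)\big(NW_q(u)-\xi\cdot U(u)\big)=2N^2W_q(u)W_q(v)G(u).
\]
Recall that $U(v)=NW_q(v)\xi$. For $|z|\le1$, it follows that $G(v+z)\lesssim1$ and
\[
|U(v+z)-U(v)|\lesssim NW_q(v)\big(G(v+z)^{1/2}+|z|\big).
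\]
The same bound holds for the increments of $\nabla F$. Now
\[
\delta_z^2F(v)=\int_0^1z\cdot\big(\nabla F(v+\rho z)-\nabla F(v-\rho z)\big)\dd\rho .
\]
Using the symmetry $e\mapsto-e$, we arrive at
\begin{equation}\label{e:bern1}
\vv^q|\Ql(\tilde g,F)(v)|\lesssim N\int_0^1\int_{|z|\le r_v}|\tilde g(v+w)|\big(|z|\,G(v+\rho z)^{1/2}+|z|^2\big)\dd\mu\dd\rho .
\end{equation}

\medskip
{\bf Step Two: trading $\tilde g$ for $g$.} Let $\vartheta\in(0,1)$ and $0<|z|\le1$, and put $\Gamma=G(v+\rho z)$. We claim that
\begin{equation}\label{e:bern2}
|\tilde g|\big(|z|\Gamma^{1/2}+|z|^2\big)\le\vartheta g\Gamma+C_\vartheta M|z|^\alpha W_n,
\end{equation}
where $\tilde g$, $g$ and $W_n$ are evaluated at $v+w$.

Taking $\ell=1$ in \eqref{e:glaeser} gives $|\tilde g|\le2MW_n$. This handles the term with $|z|^2$. It also handles the other term when $|z|>\vartheta\Gamma^{1/2}$, since then $|z|\Gamma^{1/2}\le|z|^2/\vartheta$. If instead $|z|\le\vartheta\Gamma^{1/2}$, we take $\ell=|z|/(\vartheta\Gamma^{1/2})$ in \eqref{e:glaeser} and get
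\[
|\tilde g|\,|z|\,\Gamma^{1/2}\le\vartheta g\Gamma+M\vartheta^{1-a}|z|^a\,\Gamma^{1-a/2}\,W_n .
\]
Since $\Gamma\lesssim1$ and $\alpha\le a\le2$, this proves \eqref{e:bern2}.

\medskip
{\bf Step Three: rescaling the angle.} Fix $\rho\in(0,1]$. By \eqref{e:structure}, $\beta(\tau)\lesssim\rho^{1/2}\beta(\rho\tau)$. Substituting $\tau'=\rho\tau$, with $w$ and $e$ fixed, we obtain
\[
\int_{|z|\le1}g(v+w)G(v+\rho z)\dd\mu\lesssim\rho^{-1/2}\,\cD .
\]
The right side is integrable in $\rho$. Insert \eqref{e:bern2} in \eqref{e:bern1}, and use the first inequality in \eqref{e:nearfar}. The result is
\[
\vv^q|\Ql(\tilde g,F)(v)|\le(C\vartheta\cD+C_\vartheta M)N,
\]
with $C$ independent of $\vartheta$. Renaming $\vartheta$ completes the proof.
\end{proof}

\appendix

\section{A maximum principle}

The following elementary lemma turns bounds at contact points into bounds on weighted norms. It requires no decay or periodicity in $x$.

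\begin{lemma}\label{l:max}
Let $U:[0,T]\times\R^6\to\R^J$ be continuous, and differentiable along the characteristics of $\cT$ for $t>0$. Suppose that $\sup_t\|U(t)\|_{q'}<\infty$ for some $q'>q$. Let $A,Z\geq0$, and assume that
\[
\vv^q\frac{U}{|U|}\cdot\cT U\le A\big(\|U(t)\|_q+Z\big)
\]
at every point $(t,x,v)$ with $t>0$ and $\vv^q|U(t,x,v)|=\sup_u\jb u^q|U(t,x,u)|>0$. Then
\[
\|U(t)\|_q+Z\le\exp(At)\big(\|U(0)\|_q+Z\big)\qquad\text{for }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $Y(t)=\|U(t)\|_q+Z$. Fix $t_1<t_2$, and put $\bar Y=\sup_{[t_1,t_2]}Y$. Take $L>A\bar Y$ and $\delta>0$. Choose $R>0$ so that $\vv^q|U|\le\delta$ for $|v|\geq R$, and let $0<\nu<(L-A\bar Y)/R$. Consider
\[
\Psi=\vv^q|U|-\|U(t_1)\|_q-\delta-L(t-t_1)-\nu\jb x\qquad\text{on }[t_1,t_2]\times\R^6 .
\]
If $\Psi$ is positive somewhere, it attains a positive maximum at a point with $t>t_1$ and $|v|<R$. The hypothesis applies at that point. Looking backward along the characteristic, we get
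\[
0\le\cT\Psi\le A\bar Y-L+\nu R<0,
\]
which is impossible. So $\Psi\le0$.

Let $\nu\to0$, and then $\delta\to0$ and $L\to A\bar Y$. This gives $\bar Y\le Y(t_1)+A(t_2-t_1)\bar Y$. Dividing $[0,t]$ into $j>At$ equal intervals, we conclude that $Y(t)\le(1-At/j)^{-j}Y(0)$. The lemma follows as $j\to\infty$.
\end{proof}

\end{document}
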